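\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cube}[1]{{#1}^{[3]}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\be}{\boldsymbol{e}}
\DeclareMathOperator{\diag}{diag}

\title[Unimodular Matrices with Unimodular Entrywise Cubes]
{An Elementary Construction of Positive Unimodular Matrices with Unimodular Entrywise Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answering a question of Guy, Li, Wang, Ye and Zaharescu used the circle
method to show that in each order $n\geq10$ infinitely many integer
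matrices $A$ with entries at least two satisfy $\det A=\det\cube A=1$,
where $\cube A$ is the entrywise cube. They also showed that solutions
of all these orders can be nested in one infinite array. We prove both
statements for every $n\geq7$, using only elementary properties of
determinants. Two copies of an explicit solution of order four give a
solution of order seven in which several cofactors vanish. To raise the
order by one, we repeat a row and a column and change three entries.
All the arithmetic can be checked by hand.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Given a matrix $A=(a_{ij})$, let $\cube A=(a_{ij}^3)$ be the matrix
obtained by cubing each entry. We look for square integer matrices such
that
\begin{equation}\label{eq:target}
 \det A=\det\cube A=1,\qquad a_{ij}\geq2\quad\text{for all }i,j.
\end{equation}
The corresponding question for squares goes back to Molnar and was
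treated in arbitrary order by D\u anescu, V\^aj\^aitu and Zaharescu
\cite{DVZ}. Guy \cite[F28]{Guy} records it with the entries $0,\pm1$
forbidden, and asks about cubes. Choudhry \cite[Theorem 2.2]{Choudhry}
found a family of order three for cubes that avoids $\pm1$ but has one
zero entry. Recently Li, Wang, Ye and Zaharescu
\cite[Theorem 1.1]{LWYZ} proved the theorem below for $n\geq10$. Their
proof, the only one we know, combines the circle method, Wooley's
ninth-moment estimate, the Weil bound, computer-verified $p$-adic
certificates and the geometry of a cubic cone. We give a short explicit
proof that needs none of these and covers three more orders.

\begin{theorem}\label{thm:main}
In each order $n\geq7$, infinitely many integer matrices satisfy
\eqref{eq:target}. There is also an infinite array $(a_{ij})_{i,j\geq1}$
of integers with $2\leq a_{ij}<10^6$ such that
\[
 \det(a_{ij})_{1\leq i,j\leq n}=\det(a_{ij}^3)_{1\leq i,j\leq n}=1
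 \qquad\text{for all }n\geq7.
\]
\end{theorem}

The plan of bordering a seed repeatedly, and of varying entries whose
cofactors vanish, comes from \cite{LWYZ}. There, the seed and every
border are obtained by solving linear--cubic systems analytically. Here
the seed is written down, and every border comes from the same identity,
\begin{equation}\label{eq:identity}
 7+8-5-9=1,\qquad 7^3+8^3-5^3-9^3=1.
\end{equation}
This identity is known in the theory of equal sums of like powers; see,
for example, \cite{Chen}. Two further ideas are taken from Choudhry
\cite[Section 2]{Choudhry}: placing such an identity in a $2\times2$
block, and removing entries equal to one by rescaling rows and columns
with the factors $2$ and $3$. The proof below quotes no result from these
sources.

\section{The order-seven seed and free positions}\label{sec:seed}

Our starting point is the matrix
\begin{equation}\label{eq:K}
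 K=\begin{pmatrix}
 2&6&3&3\\
 2&4&3&4\\
 12&37&19&18\\
 104069&312208&156104&156103
 \end{pmatrix}.
\end{equation}
For a $4\times4$ matrix $H$ with last column $\bu$ and first row $\bv$,
and a $3\times3$ matrix $W$, write
\begin{equation}\label{eq:M}
 H=\begin{pmatrix}P&\bu\end{pmatrix}
  =\begin{pmatrix}\bv\\Q\end{pmatrix},\qquad
 M(H,W)=\begin{pmatrix}P&\bu\bv\\W&Q\end{pmatrix}.
\end{equation}
The block $\bu\bv$ has size $4\times4$, so $M(H,W)$ has order seven. Our
seed is $A_7=M(K,W)$ with every entry of $W$ equal to $7$:
\begin{equation}\label{eq:A7}
 A_7=\left(\begin{array}{ccc|cccc}
 2&6&3&6&18&9&9\\
 2&4&3&8&24&12&12\\
 12&37&19&36&108&54&54\\
 104069&312208&156104&312206&936618&468309&468309\\ \hline
 7&7&7&2&4&3&4\\
 7&7&7&12&37&19&18\\
 7&7&7&104069&312208&156104&156103
 \end{array}\right).
\end{equation}

Let $C_{ij}(A)$ denote the signed $(i,j)$ cofactor of a square matrix
$A$. Call the position $(i,j)$ \emph{free} if
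\[
 C_{ij}(A)=C_{ij}(\cube A)=0.
\]
By Laplace expansion, changing the entry in a free position affects
neither $\det A$ nor $\det\cube A$. Call an integer matrix
\emph{extendable} if it satisfies \eqref{eq:target} and has two free
positions, in the same row or in the same column, that both contain the
entry $7$.

\begin{theorem}\label{thm:seed}
The matrix $K$ satisfies \eqref{eq:target}, and the matrix $A_7$ is
extendable.
\end{theorem}

Section~\ref{sec:det} contains the two determinant evaluations behind
this theorem. Section~\ref{sec:border} shows that every extendable matrix
can be bordered to give another one. The proofs of
Theorems~\ref{thm:seed} and~\ref{thm:main} are assembled in
Section~\ref{sec:finish}.

\section{Exact determinants for the seed}\label{sec:det}

\begin{lemma}\label{lem:four}
For a real number $t$, let
\[
 S(t)=\begin{pmatrix}
 1&1&1&1\\
 3&2&3&4\\
 36&37&38&36\\
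 t&t+1&t+1&t-1
 \end{pmatrix}.
\]
Then $\det S(t)=1$ and $\det\cube{S(t)}=1+3t(t-312207)$.
\end{lemma}

\begin{proof}
In each of the two matrices, subtract the first column from the others
and expand along the first row. With $p=3t^2+3t+1$ and $q=3t^2-3t+1$,
this gives
\[
 \det S(t)=\begin{vmatrix}-1&0&1\\1&2&0\\1&1&-1\end{vmatrix}=1,
 \qquad
 \det\cube{S(t)}=\begin{vmatrix}-19&0&37\\3997&8216&0\\p&p&-q\end{vmatrix}.
\]
The last determinant equals
\[
 19\cdot8216\,q-37\cdot4219\,p=156104\,q-156103\,p=3t^2+1-3\cdot312207\,t.
 \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:glue}
For all real matrices $H$ and $W$ as in \eqref{eq:M}, we have
$\det M(H,W)=(\det H)^2$. Moreover, the cofactors of $M(H,W)$ vanish at
the nine positions occupied by $W$.
\end{lemma}

\begin{proof}
Since $H=\begin{pmatrix}P&\bu\end{pmatrix}$, we have the factorization
\[
 M(H,W)=\begin{pmatrix}H&0\\0&I_3\end{pmatrix}
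 \left(\begin{array}{c|c}I_3&0\\ \hline 0&\bv\\W&Q\end{array}\right).
\]
The second factor is block triangular with diagonal blocks $I_3$ and $H$,
so both factors have determinant $\det H$. A cofactor is the partial
derivative of the determinant with respect to the corresponding entry,
and $(\det H)^2$ does not depend on $W$.
\end{proof}

\section{A bordering construction by repeated rows and columns}\label{sec:border}

Let $A$ be a real matrix of order $n\geq2$, fix a position $(i,j)$, and
put $a=a_{ij}$. Append to $A$ a copy of column $j$, and then append to the
result a copy of its row $i$. The four entries in rows $i,n+1$ and
columns $j,n+1$ now all equal $a$. Given real numbers $b,c,d$, replace
this $2\times2$ submatrix by
\[
 \begin{pmatrix}a&b\\c&d\end{pmatrix},
\]
and call the resulting matrix $A^+$. Its upper-left block of order $n$ is
still $A$.

\begin{lemma}\label{lem:border}
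With this notation, the following hold.
\begin{enumerate}
\item[(i)] If $C_{ij}(A)=0$, then $\det A^+=(a+d-b-c)\det A$.
\item[(ii)] If $C_{ik}(A)=0$ for some $k\ne j$, then
 $C_{ik}(A^+)=C_{n+1,k}(A^+)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In $A^+$, subtract row $i$ from the last row, and then column $j$
from the last column. Writing $\be_1,\ldots,\be_n$ for the standard
column vectors, we obtain
\[
 \det A^+
 =\det\begin{pmatrix}A&(b-a)\be_i\\(c-a)\be_j^{\mathsf T}&a+d-b-c\end{pmatrix}
 =(a+d-b-c)\det A-(b-a)(c-a)\,C_{ij}(A).
\]

(ii) Delete row $i$ and column $k$ from $A$. The remaining $n-1$ rows are
linearly dependent, and they stay dependent when column $j$ is repeated
at the end. The rows so obtained are those of $A^+$ after deleting rows
$i,n+1$ and column $k$. They therefore occur in both the $(i,k)$ minor and
the $(n+1,k)$ minor of $A^+$, and both minors vanish.
\end{proof}

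\begin{theorem}[Extension by one order]\label{thm:border}
Every extendable matrix $A$ of order $n$ is the upper-left block of an
extendable matrix of order $n+1$, each of whose entries is an entry of
$A$ or one of $5,8,9$.
\end{theorem}

\begin{proof}
Extendability is invariant under transposition. We may therefore assume
that the two free positions are $(i,j)$ and $(i,k)$, with $j\ne k$ and
$a_{ij}=a_{ik}=7$. Form $A^+$ at the position $(i,j)$ with
\[
 (a,b,c,d)=(7,5,9,8).
\]
Then $\cube{(A^+)}$ arises from $\cube A$ by the same construction with
$(7^3,5^3,9^3,8^3)$, so Lemma~\ref{lem:border} applies to both matrices.
Part (i) and \eqref{eq:identity} give $\det A^+=\det\cube{(A^+)}=1$. By
part (ii), the positions $(i,k)$ and $(n+1,k)$ are free in $A^+$. They lie
in the same column, and both contain $a_{ik}=7$. Every entry of $A^+$ is
an entry of $A$ or one of $5,8,9$, and so is at least two. Hence $A^+$ is
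extendable.
\end{proof}

\section{Proofs of the main results}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:seed}]
Put $S=S(312207)$, so that $\det S=\det\cube S=1$ by
Lemma~\ref{lem:four}. Comparing entries shows that
\[
 K=DSE,\qquad D=\diag(6,2,1,1),\qquad
 E=\diag\bigl(\tfrac13,1,\tfrac12,\tfrac12\bigr).
\]
As $D$ and $E$ are diagonal, $\cube K=D^3\cube SE^3$. Since
$\det D\det E=1$, it follows that $\det K=\det\cube K=1$. Thus $K$
satisfies \eqref{eq:target}.

Each entry of $\bu\bv$ is a single product $u_iv_j$, so
$\cube{M(K,W)}=M(\cube K,\cube W)$. Applying Lemma~\ref{lem:glue} with
$H=K$ and with $H=\cube K$, we find that $\det A_7=\det\cube{A_7}=1$ and
that the positions $(5,1)$ and $(5,2)$ are free. Both contain $7$, and all
entries in \eqref{eq:A7} are at least two. Hence $A_7$ is extendable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Starting from $A_7$, Theorem~\ref{thm:border} produces extendable
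matrices $A_n$ of every order $n\geq7$, with $A_n$ the upper-left block of
$A_{n+1}$. Their union is the required array. Each of its entries occurs
in \eqref{eq:A7} or is one of $5,8,9$, and so lies between $2$ and
$936618$.

Finally, fix $n\geq7$ and a free position of $A_n$. Placing any integer
$m\geq2$ in that position gives a matrix satisfying \eqref{eq:target},
and different values of $m$ give different matrices.
\end{proof}

\section{Further remarks}\label{sec:scope}

The matrix $S$ comes from the classical device of passing from one root of
a quadratic to the other. Suppose that $\det A=\det\cube A=1$, that one
row of $A$ is $\boldsymbol1=(1,\ldots,1)$, and that another row $\bx$ has
entries in $\{0,\pm1\}$. With $\bx^{[2]}$ denoting the entrywise square,
\[
 \cube{(\bx+t\boldsymbol1)}=(1+3t^2)\bx+3t\,\bx^{[2]}+t^3\boldsymbol1.
\]
Replacing $\bx$ by $\bx+t\boldsymbol1$ thus leaves $\det A$ unchanged and
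turns $\det\cube A$ into $1+3t(t+\lambda)$, where $\lambda$ is the integer
obtained as the determinant of $\cube A$ with $\bx^{[2]}$ in place of
$\bx$. The choice $t=-\lambda$ preserves both determinants. Applied in
turn to the last three rows of
\[
 \begin{pmatrix}1&1&1&1\\0&-1&0&1\\-1&0&1&-1\\0&1&1&-1\end{pmatrix},
\]
this rule gives $t=3$, $37$ and $312207$, and the result is $S$.

Of the orders three through nine left open in \cite[Section 9]{LWYZ},
Theorems~\ref{thm:main} and~\ref{thm:seed} provide solutions in orders
four, seven, eight and nine. Orders one and two admit none
\cite[Proposition 8.2]{LWYZ}. We do not treat orders three, five and six.
Nor do we reprove the supplementary results of \cite[Section 2]{LWYZ},
such as the asymptotic count of solutions with a prescribed lower block,
for which the circle method gives information that our construction does
not.

\end{document}
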